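\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Contractors and connectors without reflection positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that homomorphism functions have contractors and simple connectors, and that they are the only multiplicative, reflection positive graph parameters with a contractor. We show that, over any field, a multiplicative parameter has a contractor and a simple connector as soon as its connection matrix with $2k$ labels has rank less than $(2k-1)!!$ for a single $k$. All its connection ranks are then exponentially bounded. The threshold is best possible up to a factor $e^{O(\sqrt k)}$.

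Over the complex numbers, these parameters are exactly the partition functions of finite dimensional commutative superalgebras. We determine which of them are homomorphism functions. We also show that in the characterization of Lov\'asz and Szegedy only one connection matrix has to be semidefinite, and we find the number of labels that this matrix needs.
\end{abstract}

\section{Introduction and results}

Identifying two nonadjacent nodes of a graph has the same effect on the number of perfect matchings as joining them by a path of length two. For the chromatic polynomial, the effect is reproduced by the formal difference of a non-edge and an edge. Lov\'asz and Szegedy \cite{LS} called such a gadget a \emph{contractor}, and a gadget that imitates an edge a \emph{connector}. They constructed both for homomorphism functions, and they used contractors to characterize homomorphism functions among reflection positive parameters.

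The number of perfect matchings is neither reflection positive nor a homomorphism function. Why does it have a contractor? And what becomes of the characterization when positivity is dropped?

We show that contractors and connectors are forced by an upper bound on the rank of one connection matrix, and we describe all multiplicative complex parameters that satisfy such a bound.

\subsection{Graph algebras and connection rank}

Graphs are finite and loopless, and parallel edges are allowed. Two parallel edges form a cycle of length $2$. We fix a field $\F$ and use the formalism of \cite{FLS,LS}.

In a \emph{$k$-labeled graph}, $k$ distinct nodes carry the labels $1,\dots,k$. The \emph{product} of two such graphs is formed by gluing them along equally labeled nodes. Their formal linear combinations over $\F$, called \emph{quantum graphs}, form a commutative algebra $\GG_k$. Its unit $1=O_k$ consists of $k$ isolated labeled nodes. The graphs with no edge between labeled nodes span a subalgebra $\GG_k^0$. We write $K_2\in\GG_2$ for a single edge with both ends labeled.

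A \emph{graph parameter} $f$ is an isomorphism invariant function from graphs to $\F$. We extend it linearly to quantum graphs, ignoring labels. It is \emph{multiplicative} if its value on the empty graph is $1$ and its value on a disjoint union is the product of its values on the parts. The \emph{connection matrix} $M(f,k)$ is indexed by $k$-labeled graphs and has entries $f(F_1F_2)$; its rank is denoted by $\rk(f,k)$. A real parameter is \emph{reflection positive} if every $M(f,k)$ is positive semidefinite.

For $x,y\in\GG_k$ we write $x\equiv y$ if $f(xw)=f(yw)$ for all $w\in\GG_k$. The congruence classes form an algebra $\GG_k/f$ of dimension $\rk(f,k)$.

\subsection{Contractors, connectors and concatenation}

Identification of the two labeled nodes defines a linear map $x\mapsto x'$ from $\GG_2^0$ to $\GG_1$. An element $z\in\GG_2$ is a \emph{contractor} for $f$ if
\[
f(xz)=f(x')\qquad\text{for all }x\in\GG_2^0 .
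\]
A \emph{connector} is an element $y\in\GG_2$ with $y\equiv K_2$. It is \emph{simple} if it lies in $\GG_2^0$ and its graphs have no parallel edges.

The \emph{concatenation} $x\circ y$ of $x,y\in\GG_2$ is formed by gluing node $2$ of $x$ to node $1$ of $y$ and leaving the glued node unlabeled. Exchanging the two labels of $x$ gives $x^*$.

\subsection{Homomorphism functions and earlier work}

A \emph{weighted graph} $H$ on $[q]=\{1,\dots,q\}$, $q\ge0$, has nodeweights $\alpha_i\in\F$ and edgeweights $\beta_{ij}=\beta_{ji}\in\F$. Its \emph{homomorphism function} is
\[
\hom(G,H)=\sum_{\phi:V(G)\to[q]}\ \prod_{v\in V(G)}\alpha_{\phi(v)}\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)} .
\]
We call $H$ \emph{positive} if $\F=\R$ and all $\alpha_i>0$. Freedman, Lov\'asz and Schrijver \cite{FLS} proved that a multiplicative parameter is the homomorphism function of a positive weighted graph with at most $q$ nodes if and only if it is reflection positive and $\rk(f,k)\le q^k$ for all $k$. The results we improve are the following.

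\begin{theorem}[Lov\'asz and Szegedy \cite{LS}]\label{OLD}
{\rm(a)} If $H$ is positive, then $\hom(\cdot,H)$ has a contractor made of series-parallel graphs and a simple connector made of paths.

{\rm(b)} Every multiplicative, reflection positive parameter with a contractor equals $\hom(\cdot,H)$ for some positive $H$.
\end{theorem}

Later constructions of contractors also start from a target graph. Garijo, Goodall and Ne\v set\v ril \cite{GGN} found explicit contractors for flows, and Cai and Govorov \cite{CG2} treated arbitrary weights in characteristic $0$.

Characterizations without positivity have been obtained by changing the notion of rank. Schrijver \cite{S13} lets several labels sit on one node, and shows that exponentially bounded rank then singles out the complex homomorphism functions with unit nodeweights. Cai and Govorov \cite{CG1} characterize homomorphism functions over any field by bounds, for all $k$, on the symmetric rank of connection tensors. For gluing along half-edges, Whistler \cite{W} recently proved the conjecture of Regts and Sevenster \cite{RS} that the complex parameters of exponentially bounded rank are their mixed partition functions. To our knowledge, the parameters for which the original ranks $\rk(f,k)$ are exponentially bounded have not been determined, nor were they known to have contractors.

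\subsection{Contractors and connectors from one rank inequality}

There are $(2k-1)!!=1\cdot3\cdots(2k-1)$ perfect matchings on $2k$ labeled nodes. We say that $f$ has a \emph{matching relation} if, for some $k\ge1$, they are linearly dependent in $\GG_{2k}/f$.

\begin{theorem}\label{MAIN}
For a multiplicative graph parameter $f$ over any field, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\rk(f,2k)<(2k-1)!!$ for at least one $k\ge1$;
\item[\rm(b)] $f$ has a contractor and a matching relation;
\item[\rm(c)] there is a constant $c$ such that $\rk(f,k)\le c^k$ for all $k\ge0$.
\end{itemize}
\end{theorem}

We call a multiplicative parameter with these properties \emph{tame}. Condition (a) does not even assume that the ranks beyond $\rk(f,2k)$ are finite. Section \ref{DOUBLE} gives a parameter with $\rk(f,2k)\le e^{\sqrt{8k}}(2k-1)!!$ for all $k$ that has no contractor and no simple connector.

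Let $\LL_g$ be the span of the $2$-labeled graphs that have no cycle shorter than $g$ and no path shorter than $g$ between the labeled nodes.

\begin{theorem}\label{GIRTH}
For every $g\ge3$, a tame parameter over any field has a contractor and a connector in $\LL_g$. In particular, it has a simple connector.
\end{theorem}

Thus the existence statements of Theorem \ref{OLD}(a) hold for all tame parameters. The series-parallel form cannot be kept: even for homomorphism functions with real nodeweights of both signs, graphs of arbitrarily large treewidth are needed (Section \ref{SIGNED}).

\subsection{The structure of tame parameters}

Let $\F$ have characteristic $0$. A \emph{commutative superalgebra} is a $\Z/2$-graded associative unital algebra $A=A_0\oplus A_1$, possibly zero, in which $ab=(-1)^{ij}ba$ for $a\in A_i$ and $b\in A_j$. Tensor powers of $A$ are again such algebras, under the usual rule that interchanging two odd elements costs a sign.

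An \emph{algebra model} $(A,\lambda,B)$ consists of a finite dimensional commutative superalgebra $A$, a linear map $\lambda:A\to\F$ vanishing on $A_1$, and an even element $B\in A\otimes A$ that is invariant under the signed interchange of the two factors. For a graph $G$ on $[n]$, let $B_{uv}\in A^{\otimes n}$ be $B$ placed in positions $u$ and $v$. The \emph{partition function} of the model is
\[
Z(G)=\lambda^{\otimes n}\Bigl(\prod_{uv\in E(G)}B_{uv}\Bigr).
\]
The elements $B_{uv}=B_{vu}$ are even and hence central, and $\lambda^{\otimes n}$ is invariant under signed permutations of the factors. So $Z$ is a graph parameter. Homomorphism functions are the case $A=A_0=\F^q$.

\begin{theorem}\label{MODEL}
Let $\F$ be algebraically closed of characteristic $0$. A graph parameter $f$ is tame if and only if it is the partition function of an algebra model. In this case $\lim_{k\to\infty}\rk(f,k)^{1/k}$ exists and is an integer, namely the least dimension of $A$ in such a model.
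\end{theorem}

A model of dimension at most $q$ gives $\rk(f,k)\le q^k$ for all $k$, and by the theorem this bound conversely gives such a model for a multiplicative $f$. This is the Freedman--Lov\'asz--Schrijver theorem with reflection positivity removed.

\subsection{Two characterizations of homomorphism functions}

Homomorphism functions can be recognized among tame parameters using two labels.

\begin{theorem}\label{HOM}
Let $\F$ be algebraically closed, of any characteristic. A graph parameter $f$ equals $\hom(\cdot,H)$ for some weighted graph $H$ over $\F$ if and only if it is tame and $\GG_2/f$ has no nonzero nilpotent element.
\end{theorem}

Our last result strengthens Theorem \ref{OLD}(b).

\begin{theorem}\label{PSD}
Let $f$ be a real multiplicative parameter with $f(O_1)>0$ and with a contractor $z$, and put $q=f(z^2)$. Suppose that $M(f,k)$ is positive semidefinite for one integer $k\ge2$ with $k>q+1$. Then $q$ is a positive integer, and $f=\hom(\cdot,H)$ for a positive weighted graph $H$ with $q$ nodes.
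\end{theorem}

The bound $k>q+1$ is best possible for every nonintegral $q>1$ (Section \ref{CHROM}).

\subsection{Sources of the methods}

Schrijver \cite{S13,S15} observed that a nilpotent element of nonzero trace forces superexponential rank. Etingof and Penneys \cite{EP} showed that in a braided category with finite dimensional morphism spaces, one inequality $\dim\operatorname{End}(X^{\otimes n})<n!$ gives a non-negligible object $X$ a dual. As they recall, for abelian rigid symmetric categories such an inequality is known to imply an exponential bound. Theorem \ref{MAIN} is in the same spirit. However, labeled graphs give a category of this kind only after a contractor has been found to serve as the identity morphism, and finite dimensionality has to be proved as well.

Lemma \ref{COUNT} adapts Latyshev's proof \cite{La} of the exponential codimension bound for algebras with a polynomial identity, and uses the counting of queue layouts \cite{HR,Wo}. Once Theorem \ref{MAIN} is available, the proof of Theorem \ref{MODEL} follows the route that Whistler \cite{W} took for edge models, through Deligne's theorem \cite{D} and a comparison of dimensions using the symmetric group. The idempotents $\Delta_j$ of Section \ref{HOMPROOF} are weighted versions of those used by Schrijver \cite{S13}.

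\section{Examples}

In this section $\F$ is the real or the complex field.

\subsection{Subgraphs with prescribed degrees}

Let $S\subseteq\{0,\dots,t\}$. Take $A=A_0=\F[\eps]/(\eps^{t+1})$ and $B=1\otimes1+\eps\otimes\eps$, and let $\lambda(\eps^i)$ be $1$ for $i\in S$ and $0$ otherwise. Then $Z(G)$ counts the spanning subgraphs of $G$ with all degrees in $S$. So all these parameters have contractors and simple connectors. For $S=\{1\}$ we get the number of perfect matchings, which is not a homomorphism function even with complex weights \cite{CG1}.

\subsection{Odd elements are needed}

Let $A$ be the exterior algebra on two odd generators $\xi,\eta$, let $\lambda$ be the coefficient of $\eta\xi$, and let $B=\xi\otimes\eta-\eta\otimes\xi$. Then $Z(G)=(-2)^c$ if $G$ is $2$-regular with $c$ components, and $Z(G)=0$ otherwise. Parameters of this kind are familiar from edge models; see \cite{RS}.

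In a model with $A_1=0$, the value on the $n$-cycle is the trace of $T^n$, where $Ta=(\lambda\otimes\id)((a\otimes1)B)$. This trace cannot be $-2$ for all $n\ge2$, since the eigenvalue $1$ would have multiplicity $-2$. So ordinary commutative algebras do not suffice in Theorem \ref{MODEL}.

\subsection{Double edges}\label{DOUBLE}

Let $f(G)=1$ if every component of $G$ is a $2$-cycle, and $f(G)=0$ otherwise. If $P$ is the path of length $2$ with labeled ends, then $f(P')=1$, while $f(PF)=0$ for all $F$. So $f$ has no contractor. It has no simple connector either, because $f(K_2K_2)=1$ and $f(K_2F)=0$ for $F\in\GG_2^0$.

The row of a graph $F$ in $M(f,2k)$ vanishes unless each component of $F$ is a $2$-cycle, an isolated labeled node, or a single edge between labeled nodes. In that case the row depends only on which labels lie in $2$-cycles, which are isolated, and how the others are matched. Hence
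\[
\rk(f,2k)\le\sum_{i=0}^k\binom{2k}{2i}4^i(2k-2i-1)!!
\le(2k-1)!!\sum_{i\ge0}\frac{(8k)^i}{(2i)!}\le e^{\sqrt{8k}}(2k-1)!! .
\]

\subsection{The chromatic polynomial}\label{CHROM}

Let $f$ be the chromatic polynomial evaluated at a real nonintegral $x>1$. Then $f(O_1)=x$, and $z=O_2-K_2$ is a contractor with $f(z^2)=x$. The ranks $\rk(f,k)$ are the Bell numbers, and $M(f,k)$ is positive semidefinite for all $k\le x+1$; see \cite[Section 2.2]{LS}. So the matching relation cannot be omitted from Theorem \ref{MAIN}(b), and the bound on $k$ in Theorem \ref{PSD} cannot be lowered.

\subsection{Signed nodeweights}\label{SIGNED}

Fix $r\ge3$. Let $H$ have the nodes $(x,i)\in\{-1,1\}^r\times[r]$, with
\[
\alpha_{(x,i)}=2^{-r}x_1\cdots x_r,\qquad \beta_{(x,i)(y,j)}=x_jy_i .
\]
Summing over the first coordinates shows that $f(G)=\hom(G,H)$ counts the maps $V(G)\to[r]$ under which every node sends an odd number of edges to each of the $r$ color classes. Thus $f(K_{r,r})=(r!)^2$, and $f(G)=0$ if some node of $G$ has fewer than $r$ neighbors.

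If a $2$-labeled graph of treewidth less than $r-2$ has unlabeled nodes, then one of them has fewer than $r$ neighbors, and so the graph is congruent to $0$. Hence any combination $z$ of graphs of treewidth less than $r-2$ is congruent to a polynomial in $K_2$. Let $F$ consist of $K_{r,r}$, with one node labeled $1$, and an isolated node labeled $2$. Then $f(Fz)=0\ne f(F')$, so $z$ is not a contractor. If $z\in\GG_2^0$, then $z$ is congruent to a multiple of $O_2$, and substituting it for an edge of $K_{r,r}$ shows that it is not a connector. So every contractor and every simple connector of $f$ involves a graph of treewidth at least $r-2$.

\section{General facts about contractors and traces}

From now on $f$ is multiplicative. For $x\in\GG_j$ and distinct labels $u_1,\dots,u_j\in[n]$, let $x(u_1,\dots,u_j)\in\GG_n$ be $O_n$ with $x$ attached at these nodes.

We use two facts without further mention. First, if $x\equiv y$, then attaching $x$ or $y$ at the same distinct nodes of a labeled graph gives congruent results, whether or not those nodes are labeled. In particular, removing labels preserves congruences. Second, a component $G$ without labels may be replaced by the scalar $f(G)$.

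\begin{lemma}\label{MONO}
For $j\ge1$ we have $\rk(f,j)\le\rk(f,j+1)$.
\end{lemma}

\begin{proof}
If $f$ vanishes on all nonempty graphs, both ranks are $0$. Otherwise take a nonempty $G$ with $f(G)\ne0$ and give one of its nodes the label $j+1$. Add $G$ to every row index of $M(f,j)$, and an isolated node labeled $j+1$ to every column index. This exhibits $f(G)M(f,j)$ as a submatrix of $M(f,j+1)$.
\end{proof}

\begin{lemma}\label{RULES}
Let $z$ be a contractor for $f$.
\begin{itemize}
\item[\rm(a)] Let $u,v$ be distinct nonadjacent nodes of a labeled graph, at least one of them unlabeled. Attaching $z$ at $u,v$ and identifying $u$ with $v$ give congruent results.
\item[\rm(b)] We have $z\circ x\equiv x\circ z\equiv x$ for $x\in\GG_2$, and $z^*\equiv z$. Every element of $\GG_n$ is congruent to an element of $\GG_n^0$.
\item[\rm(c)] Suppose that the labeled nodes $u,v$ are nonadjacent in all graphs of $x,y\in\GG_n$, and that $x$ and $y$ become equal when $u$ is identified with $v$. Then $z(u,v)x\equiv z(u,v)y$.
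\end{itemize}
\end{lemma}

\begin{proof}
In (a), the nodes $u,v$ stay nonadjacent after multiplication by any labeled graph, so the definition of a contractor applies. The first assertion of (b), noted already in \cite{LS}, is a special case. Applying (a) to either factor of $z\circ z^*$ gives $z^*\equiv z$. The last assertion of (b) follows by replacing each edge between labeled nodes by $K_2\circ z$. Hence (c) need only be tested against elements of $\GG_n^0$, where it follows from the definition.
\end{proof}

By (b), we may and will take contractors in $\GG_2^0$. The next two lemmas do not assume that a contractor exists.

\begin{lemma}\label{COUNT}
If $f$ has a matching relation, then there is an integer $C\ge2$ such that for all $j\ge0$ and $N\ge1$, the $j$-labeled graphs with at most $N$ nodes and at most $N$ edges span a subspace of dimension at most $C^N$ in $\GG_j/f$.
\end{lemma}

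\begin{proof}
Let the relation be on $2k$ nodes. After permuting the labels, we may assume that the matching $M_0$ with edges $\{i,2k+1-i\}$ has nonzero coefficient. So $M_0$ is congruent to a combination of the other matchings.

Fix $n,m\le N$ and consider the graphs on $[n]$ with $m$ edges and all nodes labeled. An edge $uv$ \emph{encloses} an edge $st$ if $u<s<t<v$. Suppose that a graph has a chain of $k$ edges, each enclosing the next. These edges form a copy of $M_0$ on $2k$ distinct nodes, and we replace it by the combination of the other matchings. By the strict rearrangement inequality, the sum over all edges of the product of the two endpoints is larger in each resulting graph. There are finitely many graphs, so the process ends. Thus the graphs without such a chain span all the others modulo $f$.

We count the graphs without such a chain. Divide the edges into $k-1$ classes according to the length of the longest chain starting at the edge. No edge encloses another edge of its class. So if a class is listed lexicographically, the smaller endpoints and the larger endpoints both appear in nondecreasing order. The class is therefore determined by these two multisets of endpoints. The graph is then determined by $2(k-1)n$ nonnegative integers with sum $2m$, which leaves at most $2^{2(k-1)n+2m}\le4^{kN}$ possibilities.

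Every graph in the lemma arises from a fully labeled one by removing labels, and there are at most $(N+1)^2\le4^N$ pairs $(n,m)$. So $C=4^{k+1}$ works.
\end{proof}

The space $\GG_2^0$ is an associative algebra under concatenation, with powers $x^{\circ j}$. For $x\in\GG_2^0$ put $\tau(x)=f(x')$. Then
\begin{equation}\label{TRACE}
\tau(x\circ y)=f(xy^*)=\tau(y\circ x).
\end{equation}

\begin{lemma}\label{NIL}
Suppose that $f$ has a matching relation. If $x\in\GG_2^0$ and $\tau(x^{\circ j})=0$ for all large $j$, then $\tau(x)=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $x$ by its last power with nonzero trace, we may assume that $\tau(x)\ne0$ and $\tau(x^{\circ j})=0$ for all $j\ge2$. Write $x=\sum_{i=1}^pa_iF_i$, where each $F_i$ has at most $b$ nodes and at most $b$ edges.

For $s\in[p]^n$ and a permutation $\sigma\in S_n$, form $G(s,\sigma)$ from disjoint copies of $F_{s_1},\dots,F_{s_n}$ by identifying node $2$ of the $i$-th copy with node $1$ of the $\sigma(i)$-th copy, for all $i$. By multiplicativity, $\sum_s a_{s_1}\cdots a_{s_n}f(G(s,\sigma))$ is the product of $\tau(x^{\circ j})$ over the cycle lengths $j$ of $\sigma$. This is nonzero exactly when $\sigma=\id$. So the matrix
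\[
\sum_{s\in[p]^n}a_{s_1}\cdots a_{s_n}T_s,\qquad\text{where}\quad T_s=\bigl(f(G(s,\pi\sigma))\bigr)_{\pi,\sigma\in S_n},
\]
has rank $n!$.

Fix $s$. Let $W$ be the disjoint union of the $n$ copies with node $2$ deleted from each, and label all nodes of $W$. Let $v_i$ be the former node $1$ of the $i$-th copy. Define a graph $E_\sigma$ on the nodes of $W$ as follows: for each edge joining node $2$ of the $i$-th copy to a node $w$, it has an edge $wv_{\sigma(i)}$. Such a node $w$ is never one of the $v_l$, because $x\in\GG_2^0$. Let $W_\pi$ be $W$ relabeled so that $v_{\pi(i)}$ carries the label that $v_i$ had. Then $W_\pi E_\sigma$ is isomorphic to $G(s,\pi\sigma)$.

The rank of $T_s$ is thus at most the dimension of the span of the $E_\sigma$ modulo $f$, which is at most $C^{bn}$ by Lemma \ref{COUNT}. We get $n!\le(pC^b)^n$ for all $n$, a contradiction.
\end{proof}

\begin{prop}\label{EXIST}
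If $f$ has a matching relation and $\rk(f,2)$ is finite, then $f$ has a contractor.
\end{prop}

\begin{proof}
Let $J$ be the set of $x\in\GG_2^0$ with $\tau(x\circ y)=0$ for all $y\in\GG_2^0$. By (\ref{TRACE}), this is a two-sided ideal of $(\GG_2^0,\circ)$ of codimension at most $\rk(f,2)$. By Lemma \ref{NIL}, $\tau$ vanishes on $J$, and also on every element that is nilpotent modulo $J$.

If the class of $x$ lies in a nilpotent ideal of $\GG_2^0/J$, then every $x\circ y$ is nilpotent modulo $J$, and so $x\in J$. By Wedderburn's theorem, a finite dimensional associative algebra without nonzero nilpotent ideals has a unit. Let $e$ represent the unit of $\GG_2^0/J$. For all $x\in\GG_2^0$ we have
\[
f(xe^*)=\tau(x\circ e)=\tau(x)=f(x'),
\]
so $e^*$ is a contractor.
\end{proof}

To bound the higher ranks we need a purely algebraic lemma. A \emph{trace} on an associative algebra $R$ is a linear map $\tau:R\to\F$ with $\tau(xy)=\tau(yx)$. It is \emph{nondegenerate} if for each $x\ne0$ there is a $y$ with $\tau(xy)\ne0$. For $\sigma\in S_m$, let $\tau_\sigma(x_1,\dots,x_m)$ be the product of $\tau(x_{i_1}\cdots x_{i_l})$ over the cycles $(i_1\dots i_l)$ of $\sigma$.

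\begin{lemma}\label{ALG}
Let $\F$ be algebraically closed, and let $R$ be a unital associative algebra, of any dimension, with a nondegenerate trace $\tau$. Suppose that there are scalars $c_\sigma$ such that
\begin{equation}\label{IDENT}
\tau(x_1)\cdots\tau(x_m)=\sum_{\sigma\in S_m\setminus\{\id\}}c_\sigma\tau_\sigma(x_1,\dots,x_m)
\end{equation}
for all $x_1,\dots,x_m\in R$. Then the following hold.
\begin{itemize}
\item[\rm(a)] If $\tau(x)\ne0$, then $\tau(x^j)\ne0$ for some $j\ge2$, and $x$ is not nilpotent.
\item[\rm(b)] The unit is a sum of fewer than $m$ nonzero orthogonal idempotents $e_i$ with $e_iRe_i=\F e_i$, and $\dim R<m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Putting $x_1=\dots=x_m=x$ gives the first part of (a). The second follows by iterating the first. For (b) we start with two claims.

\begin{claim}\label{HANKEL}
For every $x\in R$, the matrix $H(x)=(\tau(x^{i+j}))_{i,j\ge0}$ has rank at most $r=m!\,m^{m-1}$.
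\end{claim}

If one row of $H(x)$ is a combination of the preceding rows, then by shifting, so is every later row. So if the rank is at least $N\ge1$, the first $N$ rows are independent. Substitute $x_s=x^{i_s+j_s}$ in (\ref{IDENT}), and view each term as a matrix with rows $(i_s)\in\{0,\dots,N-1\}^m$ and columns $(j_s)\in\Z_{\ge0}^m$. The left side is a Kronecker power of rank $N^m$. In the term of $\sigma\ne\id$, a row depends only on the sums of the $i_s$ over the at most $m-1$ cycles of $\sigma$. So this term has rank at most $(mN)^{m-1}$. Hence $N^m\le m!(mN)^{m-1}$, that is, $N\le r$.

\begin{claim}\label{ALGEBRAIC}
Every $x\in R$ is algebraic over $\F$.
\end{claim}

Let $y\in R$. The entries of $(H(x+\eps y)-H(x))/\eps$ are polynomials in $\eps$. By Claim \ref{HANKEL}, its minors of order greater than $2r$ vanish for all $\eps\ne0$, and so also for $\eps=0$. At $\eps=0$ the matrix is $(t_{i+j})$, where $t_0=0$ and $t_j=j\tau(x^{j-1}y)$ for $j\ge1$.

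Choose $l\in\{2r,2r+1\}$ that is nonzero in $\F$. If the powers of $x$ were independent, nondegeneracy would give a $y$ with $\tau(x^jy)=0$ for $j<l-1$ and $\tau(x^{l-1}y)=1$. Then $t_0=\dots=t_{l-1}=0\ne t_l$, so the leading minor of order $l+1$ is nonzero. This contradiction proves the claim.

\medskip

There are no $m$ nonzero orthogonal idempotents $e_1,\dots,e_m$ in $R$. Indeed, by nondegeneracy we could choose $x_i\in e_iRe_i$ with $\tau(x_i)\ne0$, and the right side of (\ref{IDENT}) would vanish. So we may write $1=\sum e_i$ with as many nonzero orthogonal idempotents as possible, and their number is less than $m$.

The only idempotents of $e_iRe_i$ are then $0$ and $e_i$. By Claim \ref{ALGEBRAIC}, each element of $e_iRe_i$ is a multiple of $e_i$ plus a nilpotent, and so is invertible in $e_iRe_i$ or nilpotent. Let $x\in e_iRe_i$ be nilpotent. For any $y\in R$, the element $xe_iye_i$ is not invertible in $e_iRe_i$, so $\tau(xy)=\tau(xe_iye_i)=0$ by (a). Hence $x=0$, and $e_iRe_i=\F e_i$.

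Finally, let $0\ne x\in e_iRe_j$, and choose $y\in e_jRe_i$ with $\tau(xy)\ne0$. After scaling, $xy=e_i$. Every $w\in e_iRe_j$ satisfies $w=x(yw)\in\F x$. So $\dim e_iRe_j\le1$ for all $i,j$, and $\dim R<m^2$.
\end{proof}

\section{Tame parameters: proofs}

Extending the field does not change ranks or linear dependence. Being a contractor or a connector is a system of linear equations over $\F$ for the coefficients. A solution over a larger field gives one over $\F$, using no new graphs, if we apply an $\F$-linear projection onto $\F$. So in Sections \ref{MAINPROOF} and \ref{GIRTHPROOF} we may assume that $\F$ is algebraically closed.

\subsection{Proof of Theorem \ref{MAIN}}\label{MAINPROOF}

Clearly (c) implies (a). If (a) holds, then $f$ has a matching relation, and $\rk(f,2)$ is finite by Lemma \ref{MONO}. So (b) follows from Proposition \ref{EXIST}.

Assume (b). Let $z\in\GG_2^0$ be a contractor, and let $b\ge2$ bound the number of nodes and the number of edges of its graphs. Fix $d\ge1$. In a $2d$-labeled graph, call the nodes $1,\dots,d$ \emph{inputs} and the nodes $d+1,\dots,2d$ \emph{outputs}. Define $x\circ y$ by gluing the outputs of $x$ to the corresponding inputs of $y$ and unlabeling the glued nodes. Define $x^*$ by exchanging inputs and outputs. By Lemma \ref{RULES},
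\[
R_d=(\GG_{2d}/f,\circ)
\]
is an associative algebra with unit $I_d=\prod_{i=1}^dz(i,d+i)$.

Put $\tau(x)=f(xI_d)$. If no input of $x$ is adjacent to an output, then $\tau(x)$ is the value of $f$ after each input has been identified with the corresponding output. So (\ref{TRACE}) holds in $R_d$, and $\tau$ is a nondegenerate trace.

Take $2dm$ labeled nodes, divided into $m$ groups of $d$ inputs and $d$ outputs. For $\sigma\in S_m$, let $P_\sigma$ consist of $dm$ copies of $z$, joining the $i$-th output of group $s$ to the $i$-th input of group $\sigma(s)$ for all $i$ and $s$. Let $x_1,\dots,x_m\in\GG_{2d}^0$, and let $x_1\otimes\dots\otimes x_m$ be their disjoint union, with $x_s$ placed on group $s$. Contracting the copies of $z$, we get
\begin{equation}\label{PSIGMA}
f\bigl(P_\sigma\,(x_1\otimes\dots\otimes x_m)\bigr)=\tau_\sigma(x_1,\dots,x_m).
\end{equation}
By Lemma \ref{COUNT}, the $P_\sigma$ span a space of dimension at most $C^{bdm}$ modulo $f$. Choose $m=3C^{bd}$. Then $m!>(m/3)^m=C^{bdm}$, so the $P_\sigma$ are dependent. By permuting the input sets of the groups, we may assume that $P_{\id}$ occurs in the dependence. Now (\ref{PSIGMA}) and Lemma \ref{RULES}(b) give an identity (\ref{IDENT}) on $R_d$.

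Thus Lemma \ref{ALG} applies to every $R_d$, and
\[
\rk(f,d)\le\rk(f,2d)=\dim R_d<9C^{2bd}.
\]
Since $\rk(f,0)=1$, this proves (c). \qed

\subsection{Proof of Theorem \ref{GIRTH}}\label{GIRTHPROOF}

We keep the notation of the previous proof. A graph $F\in\GG_2^0$ lies in $\LL_g$ exactly when $F'$ has girth at least $g$. The space $\LL_g$ is closed under concatenation and under $*$. Its image in $R_1$ is a finite dimensional algebra, which has a unit modulo its largest nilpotent ideal. Let $e\in\LL_g$ represent this unit, and put $u=z-e$. For $s\in\LL_g$, the element $u\circ s\equiv s-e\circ s$ is nilpotent in $R_1$. By Lemma \ref{ALG}(a) and (\ref{TRACE}),
\begin{equation}\label{ORTH}
f(us)=0\qquad\text{for all }s\in\LL_g .
\end{equation}
It suffices to show that $u\equiv0$, since then $e$ is a contractor and $e\circ K_2\in\LL_g$ is a connector.

A \emph{split graph} is a graph with a nonempty set of special nodes, at each of which the incident edges are divided into a first and a second class (possibly empty). For a split graph $G$, define a quantum graph $\hat G$ by replacing every special node by two nodes, one for each class, and attaching $u$ at this ordered pair. Suppose that $u\not\equiv0$. Then $f(uF)\ne0$ for some graph $F\in\GG_2^0$. So $G=F'$, with one special node, satisfies $f(\hat G)\ne0$. We increase the girth of $G$ while keeping this property.

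Let $D$ be a set of $d\ge1$ oriented edges of a split graph $G$. For $j\ge1$, form $G[D,j]$ from $j$ copies of $G$, indexed by $\Z/j$, by moving the head of every edge of $D$ to the next copy. This is a covering graph of $G$, and it inherits the special nodes and their classes.

\begin{claim}\label{LIFT}
If $f(\hat G)\ne0$, then $f(\widehat{G[D,j]})\ne0$ for some $j\ge2$.
\end{claim}

In $\hat G$, detach the $i$-th edge of $D$ from its head $h_i$ and let it end in a new node, the $i$-th output. Join another new node, the $i$-th input, to $h_i$ by a copy of $z$. This defines $w\in R_d$. By Lemma \ref{RULES}(a), $\tau(w^{\circ j})=f(\widehat{G[D,j]})$ for all $j\ge1$. Since $G[D,1]=G$, the claim follows from Lemma \ref{ALG}(a).

\medskip

Suppose that $f(\hat G)\ne0$ and that $G$ has girth $\gamma<g$. Orient its edges $a_1,\dots,a_t$. Put $G_0=G$ and $G_i=G_{i-1}[D_i,j_i]$, where $D_i$ consists of the edges of $G_{i-1}$ lying over $a_i$, and $j_i\ge2$ is given by Claim \ref{LIFT}. Then $f(\hat G_t)\ne0$.

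A cycle of length at most $\gamma$ in $G_t$ projects to a closed nonbacktracking walk in $G$, which must be a $\gamma$-cycle. So this walk uses some $a_i$ exactly once. The projection of the cycle to $G_i$ is then a closed walk that passes between different copies of $G_{i-1}$ exactly once, which is impossible. Hence $G_t$ has girth greater than $\gamma$.

Repeating this, we obtain a split graph $G$ of girth at least $g$ with $f(\hat G)\ne0$. Keep one copy of $u$ in $\hat G$, expand all the others as $z-e$, and contract the copies of $z$ that arise. This gives $f(\hat G)=f(us)$ with $s\in\GG_2^0$. For each graph $F$ of $s$, the graph $F'$ is obtained from $G$ by splitting some nodes and inserting graphs of $e$ between the two halves. A cycle of $F'$ either lies in one inserted graph, or its edges from $G$ form a nonempty closed trail in $G$. In both cases its length is at least $g$. So $s\in\LL_g$, contradicting (\ref{ORTH}). \qed

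\subsection{Proof of Theorem \ref{MODEL}}\label{MODELPROOF}

The partition function $Z$ of an algebra model is clearly multiplicative. For a $k$-labeled graph $F$, define $Z_k(F)\in A^{\otimes k}$ like $Z(F)$, but applying $\lambda$ only at the unlabeled nodes. Then $Z_k$ is an algebra homomorphism on $\GG_k$, and $Z(F_1F_2)=\lambda^{\otimes k}(Z_k(F_1)Z_k(F_2))$. Hence
\begin{equation}\label{UPPER}
\rk(Z,k)\le(\dim A)^k,
\end{equation}
and $Z$ is tame. For the converse we use the following result.

\begin{theorem}[Deligne {\cite[0.5 and 0.6]{D}}]\label{DELIGNE}
Let $\F$ be algebraically closed of characteristic $0$. Let $\CC$ be an essentially small $\F$-linear abelian rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\F$, tensor generated by one object. Suppose that for each object $Y$ there is an $N$ such that $Y^{\otimes n}$ has length at most $N^n$ for all $n$. Then there is an exact $\F$-linear symmetric monoidal functor from $\CC$ to finite dimensional super vector spaces.
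\end{theorem}

Let $f$ be tame, with contractor $z\in\GG_2^0$. Define a category with objects $X^{\otimes d}$, $d\ge0$. The morphisms $X^{\otimes d}\to X^{\otimes l}$ are the elements of $\GG_{d+l}/f$, read as having $d$ inputs and $l$ outputs. Composition is concatenation, and the tensor product is disjoint union. Associativity and the interchange law already hold for graphs.

By Lemma \ref{RULES}(a), concatenation with copies of $z$ that match inputs to outputs only renames labels. So these elements provide the identity morphisms and a symmetry. The element $z$, read as a morphism $\mathbf 1\to X^{\otimes2}$ and as a morphism $X^{\otimes2}\to\mathbf 1$, makes $X$ self-dual, because a chain of copies of $z$ is congruent to $z$. Multiplicativity gives $\operatorname{End}(\mathbf 1)=\F$. Adjoining finite direct sums and images of idempotents, we obtain a rigid symmetric monoidal category $\CC$.

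By Section \ref{MAINPROOF} and Lemma \ref{ALG}(b), $X^{\otimes d}$ is a direct sum of fewer than $3C^{bd}$ objects with endomorphism algebra $\F$. Let $x$ be a nonzero morphism between two such objects, possibly belonging to different values of $d$. Since $x\not\equiv0$, there is a morphism $y$ between them in the opposite direction with
\[
\tau(x\circ y)=f(xy^*)=\tau(y\circ x)\ne0 .
\]
Both composites are nonzero scalars, so $x$ is an isomorphism. It follows that $\CC$ is semisimple abelian, with these objects as its simple objects. If $Y$ is a summand of a sum of $t$ objects $X^{\otimes d_i}$ with $d_i\le d$, then $Y^{\otimes n}$ has length at most $3t^nC^{bdn}$. So Theorem \ref{DELIGNE} gives a functor $\omega$.

For $t\ge0$, let $\mu_t:X^{\otimes t}\to X$ consist of $t$ inputs, each joined to the single output by a copy of $z$. It is invariant under permutations of the inputs, and $\mu_1$ is the identity. By Lemma \ref{RULES}(a), $\mu_{s_1}\otimes\dots\otimes\mu_{s_t}$ followed by $\mu_t$ equals $\mu_{s_1+\dots+s_t}$. So $A=\omega(X)$ is a commutative superalgebra with unit $\omega(\mu_0)$ and $t$-fold product $\omega(\mu_t)$. The morphisms $O_1:X\to\mathbf 1$ and $K_2:\mathbf 1\to X^{\otimes2}$ give an even functional $\lambda$ and an even symmetric element $B$.

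Given a graph $G$, take one copy of $K_2:\mathbf 1\to X^{\otimes2}$ for each edge, and permute the outputs so that the edge ends at each node are consecutive. Then apply $\mu_{\deg v}$ followed by $O_1:X\to\mathbf 1$ at each node $v$. Contracting all copies of $z$ turns this endomorphism of $\mathbf 1$ into $G$, so it is the scalar $f(G)$. Its image under $\omega$ is $\lambda^{\otimes|V(G)|}(\prod B_{uv})=Z(G)$. Hence $f=Z$.

It remains to find the growth rate. Let $n=\dim A$; by (\ref{UPPER}) we may assume that $n\ge1$. The group $S_d$ acts on $A^{\otimes d}$ by signed permutations of the factors. Let the irreducible representations that occur have dimensions $d_\nu$ and multiplicities $m_\nu$. The action factors through $R_d$, so $\sum d_\nu^2\le\rk(f,2d)$. Its commutant has dimension $\sum m_\nu^2$. This is at most $(d+1)^{n^2}$, because in a homogeneous product basis $S_d$ permutes the matrix units up to sign, with at most that many orbits. By the Cauchy--Schwarz inequality,
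\[
n^{2d}=\Bigl(\sum_\nu d_\nu m_\nu\Bigr)^2\le(d+1)^{n^2}\rk(f,2d).
\]
Together with (\ref{UPPER}) and Lemma \ref{MONO}, this gives $\rk(f,k)^{1/k}\to n$. By (\ref{UPPER}), no model of $f$ has smaller dimension. \qed

\subsection{Proof of Theorem \ref{HOM}}\label{HOMPROOF}

We begin with a construction that works over any field. Suppose that $f$ has a contractor $z\in\GG_2^0$, and that $a\in\GG_1$ is such that $\delta=z\,a(1)$ is idempotent modulo $f$. One may think of $\delta$ as testing whether two nodes have the same color. By Lemma \ref{RULES},
\[
\delta(1,2)\equiv\delta(2,1),\qquad \delta(1,2)\delta(1,3)\equiv\delta(1,2)\delta(2,3).
\]
Define idempotents
\[
\Delta_j=\prod_{1\le r<s\le j}\bigl(1-\delta(r,s)\bigr)\in\GG_j/f,
\]
which we also use with additional isolated labeled nodes. For $v>j$, the idempotents $\Delta_j\delta(r,v)$, $r\in[j]$, are orthogonal, since $\delta(r,v)\delta(s,v)$ is a multiple of $\delta(r,s)$. Therefore
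\begin{equation}\label{DELTA}
\Delta_{j+1}\equiv\Delta_j\Bigl(1-\sum_{r=1}^j\delta(r,j+1)\Bigr).
\end{equation}

\begin{lemma}\label{TARGET}
Suppose that $\Delta_{q+1}\equiv0$, and that $\chi:\GG_q/f\to\F$ is an algebra homomorphism with $\chi(\Delta_q)=1$. Then $f=\hom(\cdot,H)$ for a weighted graph $H$ on $[q]$ with nodeweights $\alpha_r=\chi(a(r))$.
\end{lemma}

\begin{proof}
Choose $y\in\GG_2^0$ with $y\equiv K_2$. Put $\beta_{rs}=\chi(y(r,s))$ for $r\ne s$, and $\beta_{rr}=\chi(y'(r))$. Let $G$ be a graph on $V=\{q+1,\dots,q+n\}$. By (\ref{DELTA}), $\Delta_q\equiv\Delta_q\sum_r\delta(r,v)$ for each $v\in V$. Hence
\[
\Delta_q\prod_{uv\in E(G)}y(u,v)\equiv\Delta_q\sum_{\phi:V\to[q]}\ \prod_{v\in V}z(\phi(v),v)\,a(\phi(v))\prod_{uv\in E(G)}y(u,v).
\]
Remove the labels in $V$. The left side becomes $f(G)\Delta_q$. On the right side no edge joins two of the nodes $1,\dots,q+n$, so by Lemma \ref{RULES}(a) we may delete each $z(\phi(v),v)$ and identify $v$ with $\phi(v)$. Applying $\chi$ now gives $f(G)=\hom(G,H)$.
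\end{proof}

We turn to the theorem. If $f=\hom(\cdot,H)$, then the maps $Z_k$ of Section \ref{MODELPROOF} are defined for $A=\F^q$ in any characteristic, and they show that $f$ is tame. They also show that $\GG_2/f$ is a quotient of a subalgebra of $\F^{q^2}$. So it is a product of fields and has no nonzero nilpotent element.

Conversely, let $f$ be tame with contractor $z\in\GG_2^0$, and suppose that $\GG_2/f$ has no nonzero nilpotent element. Being finite dimensional, it is a product of fields. So there is a $w\in\GG_2^0$ with $z^2w\equiv z$. Put $a=w'$. By Lemma \ref{RULES}(c), $\delta=z\,a(1)\equiv zw$. Thus $\delta$ is idempotent and $\delta z\equiv z$.

Suppose that $\Delta_j\not\equiv0$. The $j^j$ idempotents
\[
\Delta_j\prod_{v=j+1}^{2j}\delta(\phi(v),v),\qquad\phi:\{j+1,\dots,2j\}\to[j],
\]
are orthogonal. They are nonzero, since multiplying by $\prod_vz(\phi(v),v)$ and removing the labels above $j$ gives back $\Delta_j$. So $\rk(f,2j)\ge j^j$, which is false for large $j$ by Theorem \ref{MAIN}(c).

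As $\Delta_0=1$, there is a $q\ge0$ with $\Delta_q\not\equiv0$ and $\Delta_{q+1}\equiv0$. The commutative algebra $\GG_q/f$ is finite dimensional and $\F$ is algebraically closed, so some homomorphism to $\F$ takes the value $1$ on the nonzero idempotent $\Delta_q$. Lemma \ref{TARGET} completes the proof. \qed

\subsection{Proof of Theorem \ref{PSD}}

We may take $z\in\GG_2^0$, since passing to a congruent contractor does not change $q$. For $j\le k$, the matrix $f(O_1)^{k-j}M(f,j)$ is a principal submatrix of $M(f,k)$. So $f(xy)$ is a positive definite inner product on $\GG_j/f$, in which the multiplication operators are self-adjoint. These operators commute. Hence if $\GG_j/f$ is finite dimensional, it is isomorphic to $\R^N$ for some $N$, and $f$ is positive on its nonzero idempotents.

We first bound $\rk(f,1)$ by the argument of \cite{LS}. If $x_1,\dots,x_N$ are orthonormal in $\GG_1/f$, then the elements $x_i(1)x_i(2)$ are orthonormal in $\GG_2/f$, and each has inner product $1$ with $z$. By Bessel's inequality, $N\le q$. Thus $1\le\rk(f,1)\le q$.

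Put $h=z'$. Then $f(h)=q$, and $z^2\equiv z\,h(1)$ by Lemma \ref{RULES}(c). For a minimal idempotent $p$ of $\GG_1/f$ we have $f(z\,p(1))=f(p)>0$. So $z\,p(1)\not\equiv0$, and
\[
f(hp)=f\bigl((z\,p(1))^2\bigr)>0 .
\]
Thus all coordinates of $h$ in $\GG_1/f$ are positive, and $h\equiv c^2$ with $c$ invertible. Put $a=c^{-2}$. Then $\delta=z\,a(1)$ is idempotent, and the construction of Section \ref{HOMPROOF} applies.

Let $t_j=f(\Delta_j\,h(1)\cdots h(j))$. Since $\delta(r,j+1)h(j+1)\equiv z(r,j+1)$, equation (\ref{DELTA}) and Lemma \ref{RULES}(a) give $t_{j+1}=(q-j)t_j$. Hence
\[
q(q-1)\cdots(q-j+1)=t_j=f\Bigl(\bigl(\Delta_j\,c(1)\cdots c(j)\bigr)^2\Bigr).
\]
For $j\le k$ the right side is nonnegative, and it vanishes exactly when $\Delta_j\equiv0$. If $q$ were not an integer, the left side would be negative for $j=\lfloor q\rfloor+2\le k$. So $q$ is an integer, $\Delta_q\not\equiv0$ and $\Delta_{q+1}\equiv0$.

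Consider the combination of perfect matchings
\[
x=\sum_{\sigma\in S_{q+1}}\operatorname{sgn}(\sigma)\prod_{r=1}^{q+1}K_2\bigl(r,\,q+1+\sigma(r)\bigr).
\]
It becomes $0$ when two nodes $r,s\le q+1$ are identified. By Lemma \ref{RULES}(c), $\delta(r,s)x\equiv0$, and so $x\equiv\Delta_{q+1}x\equiv0$. This is a matching relation, so $\GG_q/f$ is finite dimensional by Theorem \ref{MAIN}.

Since $q\le k$, this algebra is isomorphic to some $\R^N$, and it has a homomorphism $\chi$ to $\R$ with $\chi(\Delta_q)=1$. By Lemma \ref{TARGET}, $f=\hom(\cdot,H)$ for a weighted graph $H$ on $[q]$, and its nodeweights $\chi(c(r))^{-2}$ are positive. \qed

\end{document}
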